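\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}

\title{Monochromatic Products and Exponentials from One Infinite Sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We answer a question of Di Nasso and Ragosta on infinite exponential patterns. For every finite coloring of the natural numbers, we find a single infinite sequence whose finite products and finite exponentials all have the same color. In particular, $\{a_i,\ a_ia_j,\ a_j^{a_i}: i<j\}$ is monochromatic, although the analogous statement for sums and products is false. The same color class also contains nested terms such as $(a_2a_4^{a_3})^{a_1}$. In the opposite direction, we give a $2$-coloring which shows that Sahasrabudhe's most general finite theorem, where the factors are raised to independent powers, has no infinite version.
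\end{abstract}

\section{Introduction}

A \emph{finite coloring} of $\N=\{1,2,\ldots\}$ is a map from $\N$ to a finite set, and a set is \emph{monochromatic} if this map is constant on it. A basic problem of arithmetic Ramsey theory is to decide which patterns have a monochromatic copy in every finite coloring, and which of these can be extended to infinite patterns.

Schur \cite{schur} found monochromatic triples $\{a,b,a+b\}$. Hindman \cite{h74} extended this to the set of all finite sums of an infinite sequence, and the same then holds for the set of finite products
\[
FP(\langle a_n\rangle_n)=\Big\{\prod_{i\in B}a_i:\ B\subseteq\N \text{ finite and non-empty}\Big\}.
\]
The two infinite statements cannot be combined. Hindman \cite{h84} gave a finite coloring in which no infinite sequence is monochromatic together with its pairwise sums and products.

One can ask the same questions for multiplication and exponentiation. For a sequence of integers $a_n\ge 2$, put $E_1=\{a_1\}$ and
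\[
E_n=\big\{a_n^{\,e_1\cdots e_{n-1}}:\ e_j\in E_j\cup\{1\}\big\},\qquad FE(\langle a_n\rangle_n)=\bigcup_n E_n .
\]
This set of \emph{finite exponentials} contains all towers in distinct terms whose indices decrease from the bottom to the top, with any bracketing. Sisto \cite{sisto} found monochromatic triples $\{a,b,b^a\}$ in $2$-colorings. Sahasrabudhe \cite[Theorem 3]{saha} proved that every finite coloring admits arbitrarily long \emph{finite} sequences with $FP\cup FE$ monochromatic. He deduced this from a more general theorem. Call any map $W$ from finite sequences of natural numbers (including the empty one) to $\N$ a \emph{weight}. Let $FEP_W(\langle a_n\rangle_n)$ be the set of all numbers
\begin{equation}\label{fep}
\prod_{i\in B}a_i^{e_i},\qquad e_i=\prod_{j<i,\ j\notin B}a_j^{\lambda_{ij}},\qquad 0\le\lambda_{ij}\le W(a_1,\ldots,a_{j-1}),
\end{equation}
where $B$ is a finite non-empty set of indices and the $\lambda_{ij}$ are integers. Then $FEP_W$ is monochromatic for arbitrarily long finite sequences \cite[Theorem 4]{saha}. We list the terms in the order used in \cite{dr}, which is the reverse of the order in \cite{saha}. In the other order, even $\{a_n,\ a_n^{a_{n+1}}:n\in\N\}$ can be avoided (see \cite[Section 2]{dr}).

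Di Nasso and Ragosta \cite{dr} used central sets to find an \emph{infinite} sequence with $FE$ monochromatic, and more generally with all numbers \eqref{fep} with $|B|=1$ monochromatic. They asked whether the products can be placed in the same color, so as to extend Sahasrabudhe's results in full. Goswami and Patra \cite{gp} obtained a version in which the exponentials and the products are generated by two different sequences.

We show that one infinite sequence suffices. In fact we obtain every number \eqref{fep} in which $\lambda_{ij}$ does not depend on $i$. Besides $FP$ and $FE$, this covers terms such as
\[
(a_2a_3)^{a_1},\qquad a_1\,a_3^{a_2},\qquad \big(a_2\,a_4^{a_3}\big)^{a_1}.
\]
We also show that the whole of $FEP_W$ cannot be obtained. Thus Theorem 3 of \cite{saha} has an infinite version and Theorem 4 does not. We do not decide whether some further terms, such as $a_j^{a_i}a_k$ with $i<j<k$, can be added.

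The proof starts from the idea that Goswami \cite{gos} used for the pattern $\{a,b,ab,a(b+1)\}$. He repeatedly replaces a set $D$ by $y^{-1}\big((-y+D)\cap D\big)$. This pulls $D$ back under two affine maps with the same slope, $z\mapsto y+yz$ and $z\mapsto yz$, so that every later term of the pattern is dilated by the earlier slopes. An infinite form of his result is proved in \cite{quot}. We iterate the maps $z\mapsto u+hz$ and $z\mapsto hz$ in the same way, and we add the maps $z\mapsto b^{\lambda u}hz$. By van der Waerden's theorem, $u$ and $h$ can be chosen so that a given coloring does not distinguish the slopes $h$ and $b^{\lambda u}h$. Applying van der Waerden's theorem in the exponent is standard in this subject \cite{saha,dr0}, and the affine semigroup was used for sums and products by Bergelson and Moreira \cite{bm}. The new observation is that the ultrafilters which record this property of $(u,h)$ are closed under composition of affine maps. The counterexample counts gaps in binary expansions, in the spirit of \cite{h84,dhll}.

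Our two results are the following. They are proved in Sections \ref{s2} and \ref{s3}.

\begin{thm}\label{main}
Let $b\ge2$ be an integer and let $W$ be a weight. For every finite coloring of $\N$ there is an infinite sequence $1<a_1<a_2<\cdots$ of powers of $b$ such that all the numbers
\begin{equation}\label{nep}
\prod_{i\in B}a_i^{e_i},\qquad e_i=\prod_{j<i,\ j\notin B}a_j^{\lambda_j},\qquad 0\le\lambda_j\le W(a_1,\ldots,a_{j-1}),
\end{equation}
with $B\subseteq\N$ finite and non-empty, have the same color. In particular, for every finite coloring of $\N$ there is an infinite increasing sequence such that $FP(\langle a_n\rangle_n)\cup FE(\langle a_n\rangle_n)$ is monochromatic.
\end{thm}

\begin{thm}\label{neg}
There is a $2$-coloring of $\N$ such that, for every integer $N\ge2$ and every infinite sequence of integers $a_n\ge2$, the set
\[
\Big\{\prod_{i\in B}a_i^{e_i}:\ B\subseteq\N\text{ finite and non-empty},\ e_i\in\{1,N\}\Big\}
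\]
is not monochromatic. In particular, for this coloring and any weight $W$, no infinite sequence of integers $a_n\geq 2$ has $FEP_W(\langle a_n\rangle_n)$ monochromatic.
\end{thm}

\section{Proof of Theorem \ref{main}}\label{s2}

We use van der Waerden's theorem \cite{vdw}, which says that every finite coloring of $\N$ has arbitrarily long monochromatic arithmetic progressions. We also use three standard facts about the space $\beta S$ of ultrafilters on a semigroup $S$; see \cite[Chapters 3 and 4, and Theorem 2.7]{hs}. The space $\beta S$ is compact Hausdorff and contains $S$ as a dense subset.

\begin{enumerate}
\item[(F1)] The rule $A\in pq\iff\{s:\{t:st\in A\}\in q\}\in p$ extends the operation of $S$ to an associative operation on $\beta S$. The map $p\mapsto pq$ is continuous for every $q\in\beta S$, and the map $q\mapsto sq$ is continuous for every $s\in S$.
\item[(F2)] Every map $f:S\to S$ has a continuous extension to $\beta S$, given by $f(p)=\{A:f^{-1}(A)\in p\}$. Every finite coloring of $S$ also has a continuous extension to $\beta S$. If $\Phi$ is a continuous map from $\beta S$ to a finite discrete set, then $\{s\in S:\Phi(s)=\Phi(p)\}\in p$ for every $p\in\beta S$.
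\item[(F3)] In a non-empty closed subsemigroup of $\beta S$, every right ideal contains a minimal right ideal, and every minimal right ideal contains an idempotent.
\end{enumerate}

Fix $b\ge2$, and write $\N_0=\N\cup\{0\}$.

\begin{defn}\text{}
\begin{enumerate}
\item Let $S=\N_0\times\N$, with the operation
\[
(u,h)(u',h')=(u+hu',\,hh').
\]
This is composition of the affine maps $z\mapsto u+hz$, and its identity is $(0,1)$.
\item For $M\in\N$, let $S_M=\{(u,h)\in S:u\ge M\}$.
\item For $\lambda\in\N_0$, define $\delta_\lambda:S\to S$ by $\delta_\lambda(u,h)=(0,\,b^{\lambda u}h)$, and extend it continuously to $\beta S$.
\item Let $D$ be the closure of $\{(0,h):h\in\N\}$ in $\beta S$.
\item Let
\[
T=\{p\in\beta S:\ S_M\in p\text{ for all }M\in\N,\text{ and }\delta_\lambda(p)=\delta_0(p)\text{ for all }\lambda\in\N\}.
\]
\end{enumerate}
\end{defn}

The set $D$ is the closure of a subsemigroup of $S$, so it is a closed subsemigroup of $\beta S$ by (F1). By continuity, each $\delta_\lambda$ maps $\beta S$ into $D$ and fixes every point of $D$.

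The first three lemmas produce an idempotent in $T$, and the fourth is the step that we iterate.

\begin{lem}\label{l1}
The set $T$ is closed and non-empty.
\end{lem}

\begin{proof}
Each condition in the definition of $T$ is closed, because the maps $\delta_\lambda$ are continuous and $\beta S$ is Hausdorff.

For a finite coloring $\varphi$ of $S$ and $M\in\N$, let
\[
E(\varphi,M)=\{s\in S_M:\ \varphi(\delta_\lambda(s))=\varphi(\delta_0(s))\text{ for }0\le\lambda\le M\}.
\]
Color $n\in\N$ by $\varphi(0,b^{Mn})$, and take a monochromatic progression $n,n+d,\ldots,n+Md$ with $d\geq1$. For $s=(Md,\,b^{Mn})$ we have $\delta_\lambda(s)=(0,\,b^{M(n+\lambda d)})$, so $s\in E(\varphi,M)$. Thus every $E(\varphi,M)$ is non-empty.

An intersection of finitely many of these sets contains another one, obtained by taking the product of the colorings and the largest $M$. Hence some $p\in\beta S$ contains all of them. Clearly $S_M\in p$ for every $M$. Given $A\subseteq S$ and $\lambda\in\N$, let $\varphi$ be the indicator function of $A$. The sets $\delta_\lambda^{-1}(A)$ and $\delta_0^{-1}(A)$ have the same intersection with $E(\varphi,\lambda)\in p$, so $A\in\delta_\lambda(p)$ if and only if $A\in\delta_0(p)$. Therefore $p\in T$.
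\end{proof}

\begin{lem}\label{l2}
For all $p\in\beta S$, $q\in T$ and $\lambda\in\N_0$,
\begin{equation}\label{key}
\delta_\lambda(pq)=\delta_\lambda(p)\,\delta_0(q).
\end{equation}
Consequently $TT\subseteq T$ and $DT\subseteq T$.
\end{lem}

\begin{proof}
Fix $s=(u,h)\in S$. For $t=(u',h')\in S$ we have
\[
\delta_\lambda(st)=\big(0,\ b^{\lambda u}h\cdot b^{\lambda hu'}h'\big)=\delta_\lambda(s)\,\delta_{\lambda h}(t).
\]
Both sides extend to continuous functions of $t\in\beta S$, so the identity holds for $t=q$. Since $q\in T$, we have $\delta_{\lambda h}(q)=\delta_0(q)$. Hence
\[
\delta_\lambda(sq)=\delta_\lambda(s)\,\delta_0(q)\qquad\text{for every }s\in S.
\]
For fixed $q$, both sides of \eqref{key} are continuous functions of $p$. They agree on $S$, so they agree on $\beta S$.

Now let $p\in T\cup D$ and $q\in T$. Then $\delta_\lambda(p)$ does not depend on $\lambda$, and by \eqref{key} neither does $\delta_\lambda(pq)$. Moreover $sS_M\subseteq S_M$ for all $s\in S$, so $S_M\in q$ implies $S_M\in pq$. Thus $pq\in T$.
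\end{proof}

\begin{lem}\label{l3}
There is $\eps\in T$ such that $\eps\eps=\eps$ and $\delta_\lambda(\eps)\,\eps=\eps$ for every $\lambda\in\N_0$.
\end{lem}

\begin{proof}
By (F3), $D$ has a minimal right ideal $J$. Fix $\eta\in J$. By Lemmas \ref{l1} and \ref{l2}, $T$ is a non-empty closed subsemigroup of $\beta S$, and $\eta T$ is a right ideal of $T$. By (F3) again, there is an idempotent $\eps=\eta q$ with $q\in T$.

Put $\theta=\delta_0(\eps)$. By \eqref{key},
\[
\theta=\delta_0(\eta)\delta_0(q)=\eta\,\delta_0(q)\in J,\qquad \theta\theta=\delta_0(\eps\eps)=\theta.
\]
The set $\theta D$ is a right ideal of $D$ contained in $J$, so it equals $J$. Write $\eta=\theta d$ with $d\in D$. Then $\theta\eta=\theta\theta d=\eta$, and so $\theta\eps=\theta\eta q=\eta q=\eps$. Finally, $\delta_\lambda(\eps)=\theta$ for every $\lambda$, because $\eps\in T$.
\end{proof}

Fix such an $\eps$, and let $c$ be a finite coloring of $\N$. Define a coloring of $S$ by $\chi(u,h)=c(b^u)$, extend it continuously to $\beta S$, and put
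\[
\kappa=\chi(\eps),\qquad G=\{w\in S:\ \chi(w\eps)=\kappa\}.
\]
Note that $(0,1)\in G$.

\begin{lem}\label{l4}
For every $w\in G$ and $\lambda\in\N_0$,
\[
\{s\in S:\ \chi(ws)=\kappa,\ \ ws\in G,\ \ w\,\delta_\lambda(s)\in G\}\in\eps .
\]
\end{lem}

\begin{proof}
By (F1) and (F2), the three maps
\[
p\mapsto\chi(wp),\qquad p\mapsto\chi(wp\eps),\qquad p\mapsto\chi\big(w\,\delta_\lambda(p)\,\eps\big)
\]
are continuous on $\beta S$. By Lemma \ref{l3}, each of them takes the value $\chi(w\eps)=\kappa$ at $p=\eps$. By (F2), the set of $s\in S$ at which all three take the value $\kappa$ belongs to $\eps$.
\end{proof}

We can now construct the sequence.

\begin{proof}[Proof of Theorem \ref{main}]
We choose elements $s_n=(u_n,h_n)\in S$ one at a time, and we write
\[
H_n=h_1\cdots h_n,\qquad x_n=H_{n-1}u_n,\qquad a_n=b^{x_n},
\]
with $H_0=1$ and $x_0=0$. Along with them we define finite sets $\Gamma_n\subseteq G$, starting from $\Gamma_0=\{(0,1)\}$.

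Suppose that $s_1,\ldots,s_{n-1}$ and $\Gamma_{n-1}$ have been chosen, and let $W_n=W(a_1,\ldots,a_{n-1})$. Apply Lemma \ref{l4} to each $w\in\Gamma_{n-1}$ and each of the parameters $\lambda H_{n-1}$ with $0\le\lambda\le W_n$. This gives finitely many members of $\eps$. We also have $S_{x_{n-1}+1}\in\eps$. Choose $s_n$ in the intersection of all these sets. Then $x_n>x_{n-1}$,
\begin{equation}\label{col}
\chi(ws_n)=\kappa\qquad\text{for every }w\in\Gamma_{n-1},
\end{equation}
and the finite set
\[
\Gamma_n=\{ws_n:w\in\Gamma_{n-1}\}\cup\{w\,\delta_{\lambda H_{n-1}}(s_n):w\in\Gamma_{n-1},\ 0\le\lambda\le W_n\}
\]
is contained in $G$. This completes the construction, and $1<a_1<a_2<\cdots$.

Take a number of the form \eqref{nep}, given by a set $B$ and integers $\lambda_j$, and let $m=\max B$. Define $e_i=\prod_{j<i,\,j\notin B}a_j^{\lambda_j}$ for all $1\le i\le m+1$, and put
\[
w_n=\Big(\sum_{i\in B,\ i\le n}e_ix_i,\ \ e_{n+1}H_n\Big)\qquad(0\le n\le m).
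\]
Then $w_0=(0,1)$. Let $1\le n\le m$. If $n\in B$, then $e_{n+1}=e_n$ and $e_nH_{n-1}u_n=e_nx_n$, so
\[
w_n=w_{n-1}s_n .
\]
If $n\notin B$, then $e_{n+1}=e_na_n^{\lambda_n}$ and $\delta_{\lambda_nH_{n-1}}(s_n)=(0,\,a_n^{\lambda_n}h_n)$, so
\[
w_n=w_{n-1}\,\delta_{\lambda_nH_{n-1}}(s_n).
\]
By induction, $w_n\in\Gamma_n$ for all $n\le m$. Since $m\in B$, we have $w_m=w_{m-1}s_m$, and \eqref{col} gives
\[
c\Big(\prod_{i\in B}a_i^{e_i}\Big)=c\Big(b^{\sum_{i\in B}e_ix_i}\Big)=\chi(w_m)=\kappa .
\]
So all the numbers \eqref{nep} have color $\kappa$.

It remains to deduce the last assertion. Taking every $\lambda_j=0$ gives $FP(\langle a_n\rangle_n)$. Every element of $E_j\cup\{1\}$ is a power $a_j^{\lambda}$, where $\lambda$ lies in a finite subset of $\N_0$ determined by $a_1,\ldots,a_{j-1}$. Let $W(a_1,\ldots,a_{j-1})$ be the largest element of that subset. For this weight, every element of $E_n$ has the form \eqref{nep} with $B=\{n\}$.
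\end{proof}

\section{Proof of Theorem \ref{neg}}\label{s3}

The number of prime factors turns the pattern into the set of sums $\sum e_ix_i$ with $e_i\in\{1,N\}$. For a fixed $N$ such sums are easy to separate. We need one coloring that works for all $N$, and we obtain it by examining the binary expansion at every precision.

\begin{defn}
Let $n,x,y,k\in\N$.
\begin{enumerate}
\item Let $\ell(n)$ and $m(n)$ be the positions of the lowest and the highest non-zero binary digits of $n$. Thus $n/2^{\ell(n)}$ is an odd integer and $m(n)=\lfloor\log_2n\rfloor$.
\item Put
\[
\tau_k(n)=m(n)\bmod 2^k,\qquad \sigma_k(n)=\big(\ell(n)\bmod2^k,\ \ n/2^{\ell(n)}\bmod 2^k\big).
\]
\item Let $V_k$ be the vector space over $\mathbb F_3$ with one basis vector $[\tau,\sigma]$ for each $\tau\in\mathbb Z/2^k\mathbb Z$ and $\sigma\in(\mathbb Z/2^k\mathbb Z)^2$. Fix an ordering of this basis, and write $[x\,|\,y]_k=[\tau_k(x),\sigma_k(y)]$.
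\item A \emph{cut} of $n$ is a pair $(x,y)\in\N^2$ with $x+y=n$ and $m(x)<\ell(y)$. Put
\[
\mu_k(n)=[n\,|\,n]_k+\sum_{(x,y)\text{ a cut of }n}[x\,|\,y]_k\ \in V_k.
\]
\item Write $x\prec_k y$ if $m(x)+k<\ell(y)$.
\end{enumerate}
\end{defn}

\begin{lem}\label{l5}
Let $x\prec_Ky$ and $1\le k\le K$. Then $\tau_k(x+y)=\tau_k(y)$, $\sigma_k(x+y)=\sigma_k(x)$, and
\[
\mu_k(x+y)=\mu_k(x)+\mu_k(y)+[x\,|\,y]_k+[y\,|\,x]_k-[x\,|\,x]_k-[y\,|\,y]_k .
\]
\end{lem}

\begin{proof}
The digits of $y$ lie more than $K$ places above those of $x$. So $m(x+y)=m(y)$, $\ell(x+y)=\ell(x)$, and $2^k$ divides $y/2^{\ell(x)}$. This gives the first two claims, and with them $[x+y\,|\,x+y]_k=[y\,|\,x]_k$.

The cuts of $x+y$ are the pair $(x,y)$, the pairs $(x',x''+y)$ where $(x',x'')$ is a cut of $x$, and the pairs $(x+y',y'')$ where $(y',y'')$ is a cut of $y$. Here $x''\prec_Ky$ and $x\prec_Ky'$. By the first two claims,
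\[
[x'\,|\,x''+y]_k=[x'\,|\,x'']_k,\qquad [x+y'\,|\,y'']_k=[y'\,|\,y'']_k .
\]
The three kinds of cuts therefore contribute $[x\,|\,y]_k$, $\mu_k(x)-[x\,|\,x]_k$ and $\mu_k(y)-[y\,|\,y]_k$ respectively. Adding these to $[y\,|\,x]_k$ gives the formula.
\end{proof}

\begin{lem}\label{l6}
If $2\le N<2^K$, then $\tau_K(Nz)\ne\tau_K(z)$ and $\sigma_K(Nz)\ne\sigma_K(z)$ for every $z\in\N$.
\end{lem}

\begin{proof}
From $2z\le Nz<2^Kz$ we get $1\le m(Nz)-m(z)\le K<2^K$, which proves the first claim. If $N$ is even, then $\ell(Nz)-\ell(z)=\ell(N)$ lies strictly between $0$ and $2^K$, so the first coordinate of $\sigma_K$ changes. If $N$ is odd, then the second coordinate, which is a unit modulo $2^K$, is multiplied by $N\not\equiv1\pmod{2^K}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{neg}]
Define $\gamma:\N\to\mathbb F_3\setminus\{0\}$ as follows. If $\mu_k(n)\ne0$ for some $k$, take the least such $k$, and let $\gamma(n)$ be the first non-zero coordinate of $\mu_k(n)$. Otherwise put $\gamma(n)=1$. Let $\Omega(a)$ be the number of prime factors of $a$, counted with multiplicity. Color each $a\ge2$ by $\gamma(\Omega(a))$, and give $1$ the color $1$.

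Let $N$ and $\langle a_n\rangle_n$ be given, and put $x_n=\Omega(a_n)\ge1$. Since $\Omega\big(\prod a_i^{e_i}\big)=\sum e_ix_i$, it suffices to find two sums $\sum_{i\in B}e_ix_i$, with $e_i\in\{1,N\}$, on which $\gamma$ differs.

Fix $K$ with $2^K>N$. Among any $M$ integers, some non-empty subfamily has a sum divisible by $M$. So we can choose finite non-empty sets $B_1,B_2,\ldots$, with $\max B_n<\min B_{n+1}$, such that the sums $z_n=\sum_{i\in B_n}x_i$ satisfy $Nz_n\prec_Kz_{n+1}$. Then
\[
ez_n\prec_Ke'z_{n'}\qquad\text{whenever }n<n'\text{ and }e,e'\in\{1,N\}.
\]
By the pigeonhole principle we may pass to a subsequence on which
\[
\tau_k(ez_n),\qquad\sigma_k(ez_n),\qquad\mu_k(ez_n)
\]
are independent of $n$, for each $k\le K$ and each $e\in\{1,N\}$.

By Lemma \ref{l6}, $\tau_K(z_1)\ne\tau_K(Nz_2)$ and $\sigma_K(z_1)\ne\sigma_K(Nz_2)$. Hence, for $x=z_1$, $y=Nz_2$ and $k=K$, the four basis vectors in Lemma \ref{l5} are distinct, and
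\[
\mu_K(z_1+Nz_2)\ne\mu_K(z_1)+\mu_K(Nz_2).
\]
These three values of $\mu_K$ cannot all be zero. So there is $(e,e')\in\{(1,0),(0,N),(1,N)\}$ such that $P=ez_1+e'z_2$ has $\mu_K(P)\ne0$.

Put $P'=ez_3+e'z_4$. Then $P\prec_KP'$. By Lemma \ref{l5} and the choice of the subsequence, $P$ and $P'$ have the same values of $\tau_k$, $\sigma_k$ and $\mu_k$ for all $k\le K$. When Lemma \ref{l5} is applied to $P$ and $P'$, the four basis vectors are therefore equal and cancel, which leaves
\[
\mu_k(P+P')=2\mu_k(P)\qquad(1\le k\le K).
\]
Since $\mu_K(P)\neq0$, the least $k$ with $\mu_k\ne0$ is the same for $P$ and for $P+P'$. It follows that $\gamma(P+P')=2\gamma(P)\ne\gamma(P)$. Both $P$ and $P+P'$ are sums of the required form, which proves the first assertion.

For the second, note that $FEP_W(\langle a_n\rangle_n)$ contains every product $\prod_{i\in B}a_i^{e_i}$ with $1\notin B$ and $e_i\in\{1,a_1\}$. Apply the first assertion to $N=a_1$ and the sequence $\langle a_n\rangle_{n\ge2}$.
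\end{proof}

\end{document}
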